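\documentclass{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\fr}{\mathsf{fr}}
\newcommand{\bk}{\mathsf{bk}}
\newcommand{\dist}{\mathit{dist}}

\title{Sharper Bounds for Leaf Rank of Leaf Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
The \emph{leaf rank} of a leaf power is the least $k$ for which it is a $k$-leaf power. Høgemo constructed rooted directed path graphs on $n$ vertices with leaf rank $\Omega(2^{n/4})$, and Bruhn and Rautenbach proved that no leaf power on $n$ vertices has leaf rank above $2n4^n$. We determine the maximum leaf rank of rooted directed path graphs up to a constant factor: it is $\Theta(2^{n/3}/n^{\gamma})$, where $\gamma=1-\log_2\varphi\approx0.306$ and $\varphi$ is the golden ratio. We then show that general leaf powers can have exponentially larger leaf rank, namely $3^{2n/7-o(n)}=\Omega(1.368^n)$, and that their leaf rank is always at most $12n\cdot12^{n/4}=O(1.862^n)$.
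\end{abstract}

\section{Introduction}

A $k$-\emph{leaf root} of a graph $G$ is a tree whose leaves are the vertices of $G$, such that two vertices are adjacent exactly when their distance in the tree is at most $k$. Graphs with such a tree are called $k$-\emph{leaf powers}. Nishimura, Ragde and Thilikos \cite{NRT02} introduced them as a model in phylogenetics, where the edges record which species are similar and the tree is meant to explain the similarities. The least $k$ that works for $G$ is its \emph{leaf rank}.

For each fixed $k$, Lafond \cite{Laf23} recognizes $k$-leaf powers in polynomial time. When $k$ is part of the input or is unrestricted, Dupré la Tour, Lafond and Ndiaye \cite{DLN26} showed that recognition is \textsf{NP}-complete. The leaf rank can be computed in linear time for chordal cographs \cite{LR24} and for some further classes of chordal graphs \cite{CR26}.

Our subject is how large the leaf rank can be on $n$ vertices. Brandstädt et al.\ \cite{BHMW10} proved that rooted directed path graphs (RDP graphs) are leaf powers. Their leaf roots have exponential $k$, and they asked for better bounds. Høgemo \cite{Hog24} showed that exponential growth is unavoidable, by giving RDP graphs of leaf rank $\Omega(2^{n/4})$. To our knowledge this is the best lower bound so far, also for general leaf powers. The best upper bound we know of is $2n4^n$, due to Bruhn and Rautenbach \cite{BR18}; the bound $n(2n)^n$ in \cite{DLN26} is weaker. The results of \cite{BR18} and \cite{Hog24} together show that the maximum is $2^{\Theta(n)}$, which was posed as a question in \cite{Hog24}. What remains is the rate of growth.

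Write $ls_{RDP}(n)$ and $ls_{LP}(n)$ for the maximum leaf rank of RDP graphs and of leaf powers on $n$ vertices. Let $\varphi=(1+\sqrt5)/2$ and $\gamma=1-\log_2\varphi$. We prove that
$$ls_{RDP}(n)=\Theta\big(2^{n/3}/n^{\gamma}\big)$$
(Theorem \ref{thm:rdp}), which settles the question of Brandstädt et al.\ up to a constant factor. For all leaf powers we prove that
$$3^{2n/7-O(n/\log n)}\ \le\ ls_{LP}(n)\ \le\ 12n\cdot12^{n/4}$$
(Theorems \ref{thm:lower} and \ref{thm:upper}). This narrows the range for the base of the exponential from $[1.189,\,4]$ to $[1.368,\,1.862]$. We do not determine the base for general leaf powers.

Several of our tools have predecessors. The RDP construction refines that of Høgemo, from which we take the idea of doubling a distance at every hair of a caterpillar. The four-point condition is used to force relations in leaf roots in \cite{DLN26}. The combs of Section \ref{sec:comb} extend the signed interval models of co-threshold tolerance graphs \cite{MRT88}, whose connection with leaf roots was found by Bergougnoux et al.\ \cite{BHTV22}. The general upper bound follows Bruhn and Rautenbach in bounding the determinants of a linear program written in terms of depths; our contribution there is the determinant estimate.

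Section \ref{sec:basic} gives two descriptions of leaf roots, one for upper bounds and one for lower bounds. Sections \ref{sec:Q} and \ref{sec:rdp} treat RDP graphs. Sections \ref{sec:comb} and \ref{sec:lower} construct and analyse leaf powers of larger leaf rank. Section \ref{sec:upper} proves the general upper bound, and we end with open questions.

\section{Basic Notions}\label{sec:basic}

Graphs are finite and simple, with at least two vertices. Logarithms have base 2. In a rooted tree, $u\wedge v$ is the lowest common ancestor of $u$ and $v$.

\begin{definition}[Rooted directed path graph]
An \emph{RDP model} is a rooted tree with a family of paths, each running away from the root. Its intersection graph is an \emph{RDP graph}. We identify each vertex of the graph with its path.
\end{definition}

\begin{definition}[Leaf span]
For a class $\mathcal F$ of leaf powers, the \emph{leaf span} $ls_{\mathcal F}(n)$ is the largest leaf rank of a graph in $\mathcal F$ with $n$ vertices.
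\end{definition}

Both $ls_{RDP}$ and $ls_{LP}$ are nondecreasing, since we may add isolated vertices.

\begin{definition}[Level model]
A \emph{level model} of $G$ consists of integers $x_v$ for the vertices and integers $U(u,v)=U(v,u)$ for the pairs of distinct vertices, such that
$$U(u,v)\ge\min\{U(u,z),U(z,v)\}\quad\text{for all distinct }u,v,z,$$
and $uv\in E(G)$ if and only if $x_u+x_v\le U(u,v)$. Its \emph{size} is the largest absolute value of these integers.
\end{definition}

The displayed inequality is the usual ultrametric condition. It holds exactly when $U(u,v)=y_{u\wedge v}$ for a rooted tree with leaf set $V(G)$ whose internal nodes $w$ have labels $y_w$ that do not decrease away from the root. We may take every internal node to have at least two children, and the labels to increase strictly.

\begin{lemma}\label{lem:level}
Every leaf power has a level model. If $G$ has a level model of size at most $M$, then for every even $k\ge6M+2$ it has a $k$-leaf root in which any two leaves have distance at least $k-6M$.
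\end{lemma}
\begin{proof}
Root a $k$-leaf root anywhere, and put $x_v=2\,\mathrm{depth}(v)-k$ and $U(u,v)=4\,\mathrm{depth}(u\wedge v)$. Then $x_u+x_v-U(u,v)=2(\dist(u,v)-k)$.

Conversely, take the tree of a level model, with strictly increasing labels. Place each internal node $w$ at level $y_w$ and each leaf $v$ at level $2x_v+k/2>M$. Replace every edge by a path whose length is the difference of the levels of its ends. Then $\dist(u,v)=k+2(x_u+x_v-U(u,v))$.
\qed\end{proof}

\begin{definition}[Coordinates]
Given a $k$-leaf root of $G$ and distinct vertices $\lambda,\rho$, put $\Lambda=\dist(\lambda,\rho)-k$ and
$$\ell_v=\dist(\lambda,v)-k,\qquad r_v=\dist(\lambda,\rho)-\dist(v,\rho),\qquad s_v=\ell_v+r_v.$$
\end{definition}

A vertex $v\ne\lambda$ is adjacent to $\lambda$ if and only if $\ell_v\le0$. A vertex $v\ne\rho$ is adjacent to $\rho$ if and only if $r_v\ge\Lambda$. One may think of $[\ell_v,r_v]$ as the part of the path from $\lambda$ to $\rho$ that is within distance $k/2$ of $v$, but $r_v<\ell_v$ is possible.

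\begin{lemma}\label{lem:coord}
Let $u$ and $v$ be distinct vertices.
\begin{enumerate}
\item[(a)] If $s_u<s_v$ or $\ell_u\le r_v$, then $uv\in E(G)$ if and only if $\ell_v\le r_u$.
\item[(b)] If $uv\in E(G)$ and $r_u<\ell_v$, then $s_u=s_v$.
\item[(c)] If $v\notin\{\lambda,\rho\}$, then $s_\lambda<s_v<s_\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
The four-point condition \cite{Bun74} says that the largest of the three sums $\dist(u,v)+\dist(\lambda,\rho)$, $\dist(\lambda,v)+\dist(u,\rho)$ and $\dist(\lambda,u)+\dist(v,\rho)$ is attained at least twice. Hence
$$\dist(u,v)-k\le\max\{\ell_v-r_u,\ \ell_u-r_v\},$$
with equality if the two terms differ. Their difference is $s_v-s_u$. This gives (a) and (b). For (c), note that $s_v=\dist(\lambda,v)-\dist(v,\rho)+\Lambda$, and that the leaves $\lambda$ and $\rho$ are not interior to any path.
\qed\end{proof}

\section{Construction of $Q_m$}\label{sec:Q}

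For $m\ge8$, let $p=\lceil\log(4m)\rceil$ and $q=m-p+1$. Take a path $w_{-1},w_0,\ldots,w_{m+1}$, called the \emph{spine}, root it at $w_{-1}$, and attach a leaf $h_i$ to $w_i$ for $1\le i\le m$. For each such $i$ we take three paths:
\begin{itemize}
\item $a_i$ runs from $w_{\max\{0,i-p\}}$ to $h_i$;
\item $c_i$ runs to $h_i$, from $w_i$ if $i\le q$ and from $w_{i-1}$ if $i>q$;
\item $d_i$ consists of $h_i$ alone.
\end{itemize}
We add five more paths:
$$\lambda=a_{-1}=\{w_{-1}\},\quad a_0=\{w_{-1},w_0\},\quad c_{m+1}=\{w_m,w_{m+1}\},\quad \rho=c_{m+2}=\{w_{m+1}\},$$
and the whole spine $g$. The intersection graph is $Q_m$.

\begin{remark}
$Q_m$ is an RDP graph with $3m+5$ vertices.
\end{remark}

The subscript of a vertex is its \emph{index}. For $1\le j\le m+1$, we write $b_j$ for $a_{j+p}$ if $j<q$, and for $c_{j+1}$ if $j\ge q$. In both cases $b_j$ starts at $w_j$ and has index greater than $j$.

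The graphs in \cite{Hog24} spend four vertices on each doubling. We save one by letting $b_j$ serve again, $p$ hairs later, as the long vertex $a_{j+p}$. The delay must be about $\log m$, or the growth slows down noticeably. The last $p-1$ hairs use up the vertices that are still waiting. There the growth is that of the Fibonacci numbers, which accounts for the factor $n^{-\gamma}$.

\section{The Graphs $Q_m$ are Extremal among RDP Graphs}\label{sec:rdp}

We first bound the leaf rank of $Q_m$ from below. Fix a $k$-leaf root, with coordinates relative to $\lambda$ and $\rho$. As $g$ is adjacent to both, we have $\ell_g\le0$, $r_g\ge\Lambda$ and $\Lambda\le k$.

\begin{lemma}\label{lem:order}
Vertices with the same index $i$ have the same value of $s$, which we denote by $\sigma_i$. Moreover, $\sigma_i<\sigma_j$ whenever $i\le m$ and $i<j$.
\end{lemma}
\begin{proof}
Let $1\le i\le m$ and $v\in\{a_i,c_i\}$. Then $\ell_v>0$ and $r_v<\Lambda$. Since $d_i$ is not adjacent to $g$, Lemma \ref{lem:coord}(a) gives $r_{d_i}<\ell_g$ or $r_g<\ell_{d_i}$. Thus $r_{d_i}<\ell_v$ or $r_v<\ell_{d_i}$, and Lemma \ref{lem:coord}(b) gives $s_v=s_{d_i}$.

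We prove the second claim by induction on $i$. The case $i=-1$ is Lemma \ref{lem:coord}(c). Let $0\le i\le m$, and suppose that $\sigma_j\le\sigma_i$ for some $j>i$. Choose $j$ largest. By Lemma \ref{lem:coord}(c), $j\le m+1$.

The vertex $a_{i-1}$ is adjacent to $a_i$ but not to $c_j$. By induction and Lemma \ref{lem:coord}(a), $\ell_{a_i}\le r_{a_{i-1}}<\ell_{c_j}$. The vertex $b_j$ is adjacent to $c_j$ but not to $a_i$, and $s_{b_j}>\sigma_i\ge\sigma_j$ by the choice of $j$. Hence $r_{a_i}<\ell_{b_j}\le r_{c_j}$. Adding the two conclusions gives $\sigma_i<\sigma_j$, a contradiction.
\qed\end{proof}

\begin{lemma}\label{lem:Qlower}
The leaf rank of $Q_m$ is $\Omega(2^m/m^\gamma)$.
\end{lemma}
\begin{proof}
Put $W_i=r_{a_i}-r_{a_0}$ for $0\le i\le m$, and $W_i=0$ for $i<0$. Since $r_{a_0}\ge\ell_{a_1}>0$ and $r_{a_i}<\Lambda$, we have $W_i<k$. For $1\le i\le m$, Lemmas \ref{lem:coord}(a) and \ref{lem:order} give
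$$\ell_{a_i}\le r_{a_{\max\{0,i-p\}}},\qquad r_{c_i}\ge\ell_{b_i}>r_{a_{i-1}},\qquad
\ell_{c_i}>\begin{cases}r_{a_{i-1}}&\text{if }i\le q,\\ r_{a_{i-2}}&\text{if }i>q.\end{cases}$$
As $r_{a_i}=\ell_{c_i}+r_{c_i}-\ell_{a_i}$ and all coordinates are integers,
$$W_i\ge\begin{cases}2W_{i-1}-W_{i-p}+2&\text{if }i\le q,\\ W_{i-1}+W_{i-2}-W_{i-p}+2&\text{if }i>q.\end{cases}$$

Let $\beta=2-2^{2-p}\ge3/2$. Bernoulli's inequality gives $\beta^{p-1}\ge2^{p-2}$. We claim that $W_i\ge\beta W_{i-1}\ge0$ for $i\le q$. Indeed, if this holds for the smaller indices, then $W_{i-p}\le2^{2-p}W_{i-1}$, and the recurrence gives it for $i$. Since $W_1\ge2$ and $2^p\ge4m$,
$$W_q\ge2\beta^{q-1}\ge2^q(1-m2^{1-p})\ge2^{m-p}.$$

Now put $\Psi_i=W_i+W_{i-1}/\varphi$. For $q<i\le m$ we have $W_{i-p}\le W_{q-1}$, so $\Psi_i\ge\varphi\Psi_{i-1}-W_{q-1}$. Using $\sum_{t\ge1}\varphi^{-t}=\varphi$, we get
$$\varphi k>\Psi_m\ge\varphi^{p-1}(\Psi_q-\varphi W_{q-1})=\varphi^{p-1}(W_q-W_{q-1})\ge\tfrac13\varphi^{p-1}2^{m-p}.$$
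Finally, $(\varphi/2)^p=2^{-\gamma p}\ge(8m)^{-\gamma}$.
\qed\end{proof}

We turn to the matching upper bound. It is enough to treat blocks.

\begin{lemma}\label{lem:blocks}
If every 2-connected block of $G$ has a level model of size at most $M$, then $G$ has leaf rank at most $12M+4$.
\end{lemma}
\begin{proof}
A single edge has a level model of size 0. Let $k=12M+2$. By Lemma \ref{lem:level}, each block with an edge has a $k$-leaf root in which all distances between leaves exceed $k/2$. Identify the copies of each cut vertex, and add a node for each isolated vertex. This gives a forest in which vertices with no common block have distance greater than $k$. Join its components into a tree by paths of length $k+1$, and move each vertex of $G$ to a new leaf attached to its node. The result is a $(k+2)$-leaf root.
\qed\end{proof}

Let $G$ be a 2-connected RDP graph with at most $n$ vertices, and fix an RDP model with as few nodes as possible. Consider a node $w$ with a child $w'$. Some path starts at $w'$, and some path contains $w$ but not $w'$, since otherwise we could contract $ww'$. These two paths are separated in $G$ by the paths through the edge $ww'$. Hence every edge of the tree lies on at least two paths. In particular, at least two paths start at the root.

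We define integers $X(w)$ from the root downwards. A path $v$ that starts at $w$ gets the value $x_v=X(w)$. Let $y_w$ be the sum of the values of the two highest-valued paths that start at $w$ or at an ancestor of $w$. Set $X(\text{root})=2$, and for a child $w'$ of $w$ set
$$X(w')=\begin{cases}X(w)+1&\text{if $w'$ is the only child of $w$,}\\ y_w-\mu+1&\text{otherwise.}\end{cases}$$
Here $\mu$ is the least value of a path that passes from $w$ to a child other than $w'$. There are at least two such paths, so $y_w-\mu\ge X(w)$. By induction, $X(w)<X(w')\le2X(w)$ and $y_w\le2X(w)$.

\begin{lemma}\label{lem:rdpmodel}
$G$ has a level model of size at most $2\max_wX(w)$.
\end{lemma}
\begin{proof}
Let $e_v$ be the last node of the path $v$, and put
$$U(u,v)=\min\{y_{e_u\wedge e_v},\ x_u+X(e_u),\ x_v+X(e_v)\}.$$
This satisfies the ultrametric condition, as $y$ does not decrease away from the root. Write $w=e_u\wedge e_v$. If $u$ and $v$ meet, then both contain $w$. So $x_u+x_v\le y_w$, $x_v\le X(e_u)$ and $x_u\le X(e_v)$, and hence $x_u+x_v\le U(u,v)$.

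If they do not meet, then one of them, say $v$, starts at or below a child $w'$ of $w$. There are three cases. If $e_u=w$, then $x_v>X(e_u)$. If $u$ passes from $w$ to another child, then $x_u+x_v\ge x_u+X(w')>y_w$. Otherwise $u$ also starts below $w$, and $x_u+x_v>2X(w)\ge y_w$. In each case $x_u+x_v>U(u,v)$.
\qed\end{proof}

\begin{lemma}\label{lem:X}
For every node $w$, we have $X(w)=O(2^{n/3}/n^\gamma)$.
\end{lemma}
\begin{proof}
Let $w_0,\ldots,w_J=w$ be the path from the root, where we may assume $J\ge1$. Write $X_i=X(w_i)$ and $X_{-1}=1$. Call $i\in\{0,\ldots,J-1\}$ \emph{plain} if $w_i$ has one child, and \emph{branching} otherwise. A branching index is \emph{slow} if only one path starts at $w_i$; the index 0 is never slow. Let $n_p$, $n_b$ and $n_s$ count the plain, branching and slow indices, and put $E=n-3n_b$.

\emph{Counting paths.} Let $t_i\ge1$ paths start at $w_i$, let $o_i$ paths contain $w_i$ but not $w_{i+1}$, and let $P_i$ paths contain both. Put $P=\max_iP_i$. We have $o_i\ge1$ for plain $i$ and $o_i\ge2$ for branching $i$. Each branching index also accounts for a path that starts at another child of $w_i$. Thus $n\ge n_b+\sum_io_i+P_{J-1}$, and so
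$$E\ge P_{J-1}+\sum_{i\text{ plain}}o_i+\sum_{i\text{ branching}}(o_i-2)\ge n_p.$$
Since $P_i=P_{i-1}+t_i-o_i$, it follows that
\begin{equation}\label{eq:pool}
P\le P_{J-1}+\sum_i\max\{0,o_i-t_i\}\le E-n_p+n_s.
\end{equation}

\emph{Growth.} Put $\Psi_i=X_i+X_{i-1}/\varphi$. As $X_i/2\le X_{i-1}\le X_i$, we have $\varphi^2X_i/2\le\Psi_i\le\varphi X_i$. For plain $i$,
$$\Psi_{i+1}=\varphi X_i+1\le(2/\varphi)(1+1/X_i)\Psi_i.$$
Since $X_i\ge i+2$, the product of the factors $1+1/X_i$ over all plain indices is at most $n_p+1$.

For branching $i$, let $\mu_i\ge2$ be the value $\mu$ in the definition of $X_{i+1}$. Then
$$\Psi_{i+1}=\begin{cases}\varphi X_i+X_{i-1}-\mu_i+1\le\varphi\Psi_i-\mu_i/2&\text{if $i$ is slow,}\\ \varphi^2X_i-\mu_i+1\le2\Psi_i-\mu_i/2&\text{otherwise.}\end{cases}$$
Choose a path that attains $\mu_i$, and let it start at $w_{i-\alpha_i}$. Then $\mu_i\ge2^{-\alpha_i}X_i$, while $2\Psi_i\le4X_i$. So $\Psi_{i+1}/\Psi_i$ is at most $1-2^{-\alpha_i}/8$ times $\varphi$ or 2, respectively. With $S=\sum_{i\text{ branching}}2^{-\alpha_i}$ and $\Psi_0<3$, we obtain
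\begin{align*}
X_J&\le3(n_p+1)\,2^{n_b-\gamma(n_s-n_p)}\exp(-S/8)\\
&\le3(E+1)2^{-(1/3-\gamma)E}\cdot2^{n/3}\cdot2^{-\gamma P}\exp(-S/8),
\end{align*}
where the second line uses \eqref{eq:pool}.

As $\gamma<1/3$, the factor $(E+1)2^{-(1/3-\gamma)E}$ is bounded, and it is $O(n^{-\gamma})$ if $E\ge\sqrt n$. We are also done if $P\ge\log n$. In the remaining case, for large $n$, we have $n_b\ge n/4$ and $n_pP\le n_b$. The paths chosen for different branching indices are distinct, so
$$\sum_i\alpha_i\le\sum_iP_i\le(n_b+n_p)P\le n_b(P+1).$$
By convexity, $S\ge n_b2^{-P-1}\ge\xi/8$, where $\xi=n2^{-P}$. Therefore
$$2^{-\gamma P}\exp(-S/8)\le n^{-\gamma}\xi^\gamma\exp(-\xi/64)=O(n^{-\gamma}),$$
which completes the proof.
\qed\end{proof}

\begin{theorem}\label{thm:rdp}
$ls_{RDP}(n)=\Theta(2^{n/3}/n^\gamma)$, where $\gamma=1-\log_2\varphi$.
\end{theorem}
\begin{proof}
The lower bound is Lemma \ref{lem:Qlower} with $m=\lfloor(n-5)/3\rfloor$. Blocks of RDP graphs are RDP graphs, so the upper bound follows from Lemmas \ref{lem:blocks}, \ref{lem:rdpmodel} and \ref{lem:X}.
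\qed\end{proof}

\section{Construction of $S_m$}\label{sec:comb}

To do better we must leave the class of RDP graphs. We begin with a way of making leaf roots obey prescribed linear relations.

\begin{definition}[Comb]
A \emph{comb} is a finite set $V$, partitioned into \emph{teeth}, with two rational numbers $L_v,R_v$ for each $v\in V$, such that $L_v+R_v$ is constant on each tooth. We call $L_v$ and $R_v$ the \emph{ends} of $v$, and we allow $R_v<L_v$. In the graph of the comb, distinct $u,v$ are adjacent if they share a tooth, or if $L_u\le R_v$ and $L_v\le R_u$.
\end{definition}

This graph is a leaf power. Indeed, scale the ends to integers and put $x_v=L_v$. Let $U(u,v)=\min\{L_u+R_u,L_v+R_v\}$ for vertices in different teeth, and let $U(u,v)$ be a sufficiently large constant for vertices in the same tooth. This is a level model.

Below, different ends are regarded as different objects even if their values agree.

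\begin{lemma}\label{lem:force}
Consider a comb on $V$, a finite set $\Theta$ of rational numbers (\emph{cuts}) different from all ends, and a set $\mathcal I$ of inequalities $X_1+X_2<X_3+X_4$ that hold among the ends. There is a leaf power $G$ with $|V|+O(1+|\Theta|+|\mathcal I|)$ vertices such that every $k$-leaf root of $G$ assigns an integer $\bar X\in[0,2k]$ to each end $X$, with the following properties for distinct $u,v\in V$.
\begin{enumerate}
\item[(i)] If $u,v$ share a tooth and $R_u<\theta<L_v$ for some cut $\theta$, then $\bar L_u+\bar R_u=\bar L_v+\bar R_v$.
\item[(ii)] If $L_u<\theta<R_v$ for some cut $\theta$, then $\bar L_v\le\bar R_u$ if and only if $L_v\le R_u$.
\item[(iii)] Every inequality in $\mathcal I$ remains true when each $X$ is replaced by $\bar X$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each inequality in $\mathcal I$, let $4\eta=X_3+X_4-X_1-X_2$ and add a tooth with three vertices. Two of them have ends $(X_1+\eta,X_2+\eta)$ and $(X_3-\eta,X_4-\eta)$. The third has $L$ larger than $R$ of both. Add a cut between each $X_i$ and its shifted copy, and a cut that makes (i) apply to the third vertex and each of the other two. Add also a cut below all ends and a cut above all ends. Move cuts slightly if needed to avoid the new ends. From now on, $V$ and $\Theta$ denote the enlarged sets.

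Choose $\eta'>0$ smaller than the distance from any cut to any end, and choose $K$ large. Add the following vertices, written as pairs $(L,R)$, each in its own tooth:
$$\lambda=(-K,-K),\quad\rho=(K,K),\quad A_\theta=(-K,\theta),\quad B_\theta=(\theta,K),\quad B'_\theta=(\theta+\eta',K),$$
where $\theta$ ranges over $\Theta$. Let $G$ be the graph of this comb. Given a $k$-leaf root, take coordinates relative to $\lambda,\rho$ and put $\bar L_v=\ell_v$, $\bar R_v=r_v$.

The path $\lambda A_\theta B_\theta\rho$ shows that $\Lambda\le2k$. The adjacencies to $\lambda$ and $\rho$ give
$$\ell_A\le0,\ r_A<\Lambda;\qquad \ell_B>0,\ r_B\ge\Lambda;\qquad \ell_v>0,\ r_v<\Lambda$$
for every $A=A_\theta$, every $B\in\{B_\theta,B'_\theta\}$ and every $v\in V$. In particular $s_A<\Lambda<s_B$.

Each $v\in V$ is adjacent to some such $A$ and some such $B$, by the two extreme cuts. By Lemma \ref{lem:coord}(b), $r_v<0$ implies $s_v=s_B>\Lambda$ and hence $\ell_v>\Lambda$. Likewise, $\ell_v>\Lambda$ implies $s_v=s_A<\Lambda$ and hence $r_v<0$. As $s_A\ne s_B$, neither can happen. So $\ell_v,r_v\in[0,\Lambda]$.

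Lemma \ref{lem:coord}(a) now applies to all pairs $(A,v)$, $(v,B)$ and $(A,B)$. It gives $\ell_{B_\theta}\le r_{A_\theta}<\ell_{B'_\theta}$, and
$$L_v<\theta\iff\ell_v\le r_{A_\theta},\qquad R_v>\theta\iff\ell_{B_\theta}\le r_v\iff\ell_{B'_\theta}\le r_v.$$
So an end $X$ lies below $\theta$ if and only if $\bar X\le r_{A_\theta}$. Consequently,
\begin{equation}\label{eq:cut}
X<\theta<Y\quad\text{implies}\quad\bar X<\bar Y.
\end{equation}

Property (i) follows from \eqref{eq:cut} and Lemma \ref{lem:coord}(b). In (ii), we have $\ell_u<r_v$ by \eqref{eq:cut}, so $uv\in E(G)$ if and only if $\ell_v\le r_u$. In the comb, $L_v\le R_u$ makes $u,v$ adjacent. If instead $R_u<L_v$, then $L_u+R_u<L_v+R_v$, so they are in different teeth and are not adjacent. This proves (ii). Finally, (iii) follows from (i) and \eqref{eq:cut}, applied to the added teeth.
\qed\end{proof}

The comb we build has many \emph{steps}, each of which costs three and a half vertices and triples a small displacement.

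\paragraph{Steps.}
Let $m$ be large, and let $H$ be the largest even integer with $2^{H+1}\le m$. A step is a pair $(h,i)$ with $0\le h<H$ and $5m\le i<6m$. Its \emph{layer} is $h$ and its \emph{stride} is $\tau=(-2)^h$. Note that $4|\tau|\le m$. There are $N=Hm$ steps.

The \emph{successor} of $(h,i)$ is $(h,i+2\tau)$, and its \emph{host} is $(h-2,i-\tau)$, whenever these pairs are steps. The successor relation splits layer $h$ into $2^{h+1}$ \emph{runs}, so there are at most $m$ runs in all. Each step hosts at most one step. At most $3m$ steps have no host, and therefore at most $3m$ steps host no step.

Number the steps $1,\ldots,N$ by increasing layer, listing each run consecutively in the order of succession, and starting with $(0,5m)$. If $t'$ is the host of $t$, then a whole layer lies between them, so $t-t'>m$.

\paragraph{Vertices.}
Every end has the form $\text{position}+\varepsilon\cdot\text{offset}$, where the position is an integer in $[0,10m]$. For $0\le j\le10m$, we take a vertex whose ends both equal $j-\varepsilon j(10m-j)$, and we call its end $L$ the \emph{marker} $\kappa_j$.

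Let $t=(h,i)$ be a step with stride $\tau$. In this step, the \emph{front} $\fr(v)$ and \emph{back} $\bk(v)$ of a vertex are $R_v$ and $L_v$ if $\tau>0$, and $L_v$ and $R_v$ if $\tau<0$. The step uses five vertices, with these positions:
$$\begin{array}{c|ccccc}
&\quad a_t^-\quad&\quad a_t\quad&\quad b_t\quad&\quad c_t\quad&\quad d_t\quad\\\hline
\text{back}&i-4\tau&i-2\tau&i&i&i\\
\text{front}&i&i+2\tau&i+\operatorname{sgn}\tau&i&i-2\tau
\end{array}$$
Two of them are shared. Unless $t$ is the first step of a run, $a_t^-$ is the vertex $a_{t-1}$. For even $h$, the steps $(h,i)$ and $(h+1,i+1)$, when both exist, use the same vertex $b$. Its end $L$ is the back for the first of these steps, and its end $R$ is the back for the second.

The \emph{tooth of $t$} consists of $a_t$, $c_t$ and a \emph{guard}. If $t$ hosts a step $t''$, the guard is $d_{t''}$. Its ends $L$ and $R$ have positions $i+4|\tau|$ and $i-4|\tau|$. If $t$ hosts no step, the guard is a new vertex with these positions and the same offsets as $c_t$. Every other vertex is a tooth by itself.

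\paragraph{Inequalities and offsets.}
The set $\mathcal I$ consists of
\begin{align}
2\kappa_j&<\kappa_{j-1}+\kappa_{j+1}&&\text{for }0<j<10m,\label{eq:convex}\\
\kappa_0+\kappa_{10m}&<2\,\fr(a_1^-),\label{eq:start}\\
2\,\fr(a_{t-1})&<\fr(a_t^-)+\kappa_{j(t)}&&\text{if $t>1$ is the first step of a run,}\label{eq:link}\\
\fr(d_t)+\bk(d_t)&<2\kappa_{i-\tau}&&\text{if $t=(h,i)$ has no host.}\label{eq:nohost}
\end{align}
In \eqref{eq:link}, the front of $a_{t-1}$ is taken in step $t-1$, and $j(t)\in[3m,8m]$ is chosen so that the positions on the two sides have equal sums. The positions balance in the other inequalities too. The markers satisfy \eqref{eq:convex}.

We choose the remaining offsets for $t=1,\ldots,N$ in turn. If $t$ begins a run, choose the offset of $\fr(a_t^-)$ large enough for \eqref{eq:start} or \eqref{eq:link}. In either case this offset is now known; call it $Z$. Give $\bk(b_t)$ and $\bk(d_t)$ the offset $Z+1$, and both ends of $c_t$ the offset $Z+2$. If $t$ has a host, then the tooth of the host determines $\fr(d_t)$. Otherwise choose its offset small enough for \eqref{eq:nohost}. Give $\bk(a_t)$ an offset one less than that of $\fr(d_t)$. The tooth of $t$ then determines $\fr(a_t)$. Offsets that are never assigned are 0. For every $\varepsilon>0$, we have
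\begin{equation}\label{eq:five}
\begin{gathered}
\fr(a_t^-)<\bk(c_t),\qquad\fr(a_t^-)<\bk(b_t)<\fr(c_t),\\
\fr(a_t^-)<\bk(d_t),\qquad\bk(a_t)<\fr(d_t).
\end{gathered}
\end{equation}

Take a rational $\varepsilon>0$ so small that every end is at distance less than $1/2$ from its position. Let the cuts be $\frac12,\frac32,\ldots,10m-\frac12$. We define $S_m$ to be the leaf power given by Lemma \ref{lem:force}.

\begin{remark}
$S_m$ has $\frac72N+O(m)$ vertices. There are $3N$ vertices $a_t,c_t,d_t$ and $H(m+1)/2$ vertices $b_t$. The other vertices of the comb, the cuts and the inequalities number $O(m)$.
\end{remark}

\section{The Graphs $S_m$ have Leaf Rank $3^{2n/7-o(n)}$ or More}\label{sec:lower}

Fix a $k$-leaf root of $S_m$, and with it the integers $\bar X$. Let $f$ be the affine function with $f(0)=\bar\kappa_0$ and $f(10m)=\bar\kappa_{10m}$. The \emph{deviation} of an end $X$ with position $j$ is $\bar X-f(j)$. Every deviation is at most $2k$. A linear relation among the numbers $\bar X$ also holds for the deviations, provided that both sides have the same number of terms and the same sum of positions.

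Let $z_t$ and $z'_t$ be the deviations of $\fr(a_t^-)$ and $\fr(a_t)$. Let $\pi_t$ be the mean of the deviations of the two ends of $c_t$, and let $\omega_t$ be the corresponding mean for $d_t$.

\begin{lemma}\label{lem:step}
The following hold.
\begin{enumerate}
\item[(a)] $z_1\ge1/2$. If $t<N$ and $z'_t\ge0$, then $z_{t+1}\ge z'_t$.
\item[(b)] If $t$ has host $t'$, then $\omega_t=\pi_{t'}$. If it has no host, then $\omega_t\le0$.
\item[(c)] $\pi_t\ge z_t$ and $z'_t\ge2\pi_t+z_t-2\omega_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:convex}, the sequence $\bar\kappa_j$ is convex, so every marker has deviation at most 0. Inequality \eqref{eq:start} is strict and its terms become integers, so $z_1\ge1/2$. Within a run, $z_{t+1}=z'_t$. Between runs, \eqref{eq:link} gives $z_{t+1}>2z'_t$. This proves (a).

The end $L$ of a guard has a larger position than the ends $R$ of the other two vertices in its tooth. By Lemma \ref{lem:force}(i), all three vertices in the tooth of $t$ have mean deviation $\pi_t$. Together with \eqref{eq:nohost}, this proves (b).

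Each inequality in \eqref{eq:five} compares $\fr(u)$ and $\bk(v)$, which have the same position, for one of the pairs
$$(u,v)=(a_t^-,c_t),\ (a_t^-,b_t),\ (c_t,b_t),\ (a_t^-,d_t),\ (d_t,a_t).$$
For each pair, the position of $\fr(v)$ minus that of $\bk(u)$ is nonzero and has the sign of $\tau$. So Lemma \ref{lem:force}(ii) applies, with $u$ and $v$ exchanged if $\tau<0$. Thus \eqref{eq:five} holds for the deviations with weak inequalities.

It follows that both ends of $c_t$ have deviation at least $z_t$, so $\pi_t\ge z_t$. The back of $d_t$ also has deviation at least $z_t$. Hence the front of $d_t$, and with it the back of $a_t$, has deviation at most $2\omega_t-z_t$. Since $a_t$ has mean deviation $\pi_t$, we get $z'_t\ge2\pi_t-(2\omega_t-z_t)$.
\qed\end{proof}

\begin{lemma}\label{lem:Slower}
The leaf rank of $S_m$ is $\Omega(3^N)$.
\end{lemma}
\begin{proof}
We show by induction on $t$ that
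$$z_t>0,\qquad z'_t\ge(3-2^{1-m})z_t,\qquad\pi_t\le z'_t.$$
Assume this for all earlier steps. By Lemma \ref{lem:step}(a), $z_t>0$ and $z_{j+1}\ge z'_j\ge2z_j$ for all $j<t$. If $t$ has host $t'$, then $t-t'>m$, and so
$$\omega_t=\pi_{t'}\le z'_{t'}\le z_{t'+1}\le2^{-m}z_t.$$
The bound $\omega_t\le2^{-m}z_t$ also holds if $t$ has no host. Lemma \ref{lem:step}(c) now gives $z'_t\ge2\pi_t+(1-2^{1-m})z_t$ and $\pi_t\ge z_t$, which imply both remaining claims.

Therefore $2k\ge z'_N\ge\frac12(3-2^{1-m})^N$. This is $\Omega(3^N)$, since $N\le m\log m$.
\qed\end{proof}

\begin{theorem}\label{thm:lower}
$ls_{LP}(n)\ge3^{2n/7-O(n/\log n)}$.
\end{theorem}
\begin{proof}
For some constant $C$, the graph $S_m$ has at most $\frac72Hm+Cm$ vertices. Choose the largest $m$ for which this number is at most $n$. Then $m=O(n/\log n)$. Increasing $m$ by one increases $Hm$ by $O(m)$, so $N=2n/7-O(m)$. Now apply Lemma \ref{lem:Slower}.
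\qed\end{proof}

As $3^{2/7}>1.368$ and $2^{1/3}<1.260$, Theorems \ref{thm:rdp} and \ref{thm:lower} separate the two classes.

\begin{corollary}
$ls_{LP}(n)/ls_{RDP}(n)=2^{\Omega(n)}$.
\end{corollary}

\section{Every Leaf Power has Leaf Rank $O(1.862^n)$}\label{sec:upper}

Let $T$ be a rooted tree with $n$ leaves in which every internal node has at least two children. Take a variable $x_v$ for each leaf and a variable $y_w$ for each internal node. Let $A_T$ be the coefficient matrix of the forms $x_u+x_v-y_{u\wedge v}$, with one row for each pair of leaves. We say that the pair $\{u,v\}$ \emph{belongs} to $u\wedge v$.

\begin{definition}[Rich node]
An internal node is \emph{rich} if two disjoint pairs of leaves belong to it.
\end{definition}

\begin{lemma}\label{lem:rich}
$T$ has at most $n/2-1$ rich nodes.
\end{lemma}
\begin{proof}
Let the root have $i$ internal children and $j$ leaf children. By induction, there are at most $(n-j)/2-i$ rich nodes below it. We have $i+j/2\ge1$, as $i+j\ge2$. If the root is rich, then $i\ge2$, or $i=1$ and $j\ge2$, or $j\ge4$. In these cases $i+j/2\ge2$.
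\qed\end{proof}

\begin{lemma}\label{lem:det}
Every square submatrix $C$ of $A_T$ has $|\det C|\le12^{n/4}$.
\end{lemma}
\begin{proof}
Assume that $C$ is nonsingular. Let $m_w$ of its rows belong to $w$. No other row has a nonzero entry in column $y_w$. We remove the $y$-columns one at a time. For each $w$, we will be left with $q_w$ rows whose squared norms sum to at most $2q_w$.

If column $y_w$ is not in $C$, we keep all $q_w=m_w$ rows. Each has at most two nonzero entries, equal to 1. If column $y_w$ is in $C$, then $m_w\ge1$. We put $q_w=m_w-1$ and consider two cases.

\emph{Case 1: $w$ is not rich.} Subtract one of the $m_w$ rows from the others. Since any two of the pairs intersect, each difference has squared norm at most 2. Column $y_w$ now has the single nonzero entry $-1$, and we expand along it.

\emph{Case 2: $w$ is rich.} Let $g_1,\ldots,g_{m_w}$ be the $x$-parts of the rows. Multiply this block of rows by an orthogonal matrix whose first row has all entries equal to $m_w^{-1/2}$. Column $y_w$ now has the single nonzero entry $-\sqrt{m_w}$, and we expand along it. The $g_i$ are nonnegative vectors, so the squared norms of the remaining rows sum to
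$$\sum_i\|g_i\|^2-\frac1{m_w}\Big\|\sum_ig_i\Big\|^2\le\Big(1-\frac1{m_w}\Big)\sum_i\|g_i\|^2\le2q_w.$$

We end with a square matrix that has only $x$-columns. Its order is $\sum_wq_w\le n$, and its rows have mean squared norm at most 2. By Hadamard's inequality and the inequality of arithmetic and geometric means,
$$(\det C)^2\le2^n\prod_{w\text{ rich}}(q_w+1).$$
Let $s\le n/2$ be the number of rich nodes. Using $q+1\le3\exp((q-2)/3)$ and $\exp(1/3)<\sqrt3$, we see that the product is at most $3^s\exp((n-2s)/3)\le3^{n/2}$. Hence $(\det C)^2\le12^{n/2}$.
\qed\end{proof}

\begin{theorem}\label{thm:upper}
$ls_{LP}(n)\le12n\cdot12^{n/4}$.
\end{theorem}
\begin{proof}
Let $G$ be a leaf power on $n$ vertices. Among the trees of its level models, choose $T$ with as few nodes as possible. Let $\Pi$ be the nonempty polyhedron defined by
\begin{align*}
x_u+x_v-y_{u\wedge v}&\le0&&\text{if }uv\in E(G),\\
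x_u+x_v-y_{u\wedge v}&\ge1&&\text{if }uv\notin E(G),\ u\ne v,\\
y_w&\le y_{w'}&&\text{if $w'$ is an internal child of $w$.}
\end{align*}
Its integer points give level models, and it is closed under multiplication by positive integers. No constraint $y_w\le y_{w'}$ is tight anywhere on $\Pi$. Otherwise it would be tight at an integer point, and we could contract $ww'$.

A minimal face of a polyhedron is the full solution set of some of its constraints, taken as equations \cite[Theorem 8.4]{Sch86}. So $\Pi$ contains all solutions of a system $Az=b$, where $A$ consists of linearly independent rows of $A_T$ and $b$ has entries in $\{0,1\}$. There are at most $2n-1$ rows.

Choose a nonsingular submatrix $B$ of $A$ that uses all rows, and take the solution that vanishes outside the columns of $B$. Multiply it by $|\det B|$. By Cramer's rule, we obtain an integer point of $\Pi$ in which each coordinate is a signed sum of at most $2n-1$ minors of $B$. By Lemma \ref{lem:det}, $G$ has a level model of size $M\le(2n-1)12^{n/4}$. By Lemma \ref{lem:level}, its leaf rank is at most $6M+2\le12n\cdot12^{n/4}$.
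\qed\end{proof}

\section{Conclusion}

The leaf span of RDP graphs is now known up to a constant factor, and it is exponentially smaller than that of all leaf powers. For the latter class we have shown that
$$1.368<3^{2/7}\le\liminf_{n\to\infty}ls_{LP}(n)^{1/n}\le\limsup_{n\to\infty}ls_{LP}(n)^{1/n}\le12^{1/4}<1.862.$$
The value of the limit, and even its existence, remain open.

We expect that there is room in the upper bound. Lemma \ref{lem:det} holds for every tree and every set of pairs, while Theorem \ref{thm:upper} needs it only for pairs that are simultaneously tight in a tree with no contractible edge. In the other direction, the graphs $S_m$ have a single spine with all teeth attached directly to it. It would be interesting to know whether deeper branching can force a base larger than $3^{2/7}$.

\end{document}
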